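\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}

\title[Keys by uniqueness]{Keys for Kac-Moody algebras: a proof by uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jacon and Lecouvey proved that, for any symmetrizable Kac-Moody algebra, the
Keys in the principal component of a tensor product of crystals can be computed
factor by factor by means of combinatorial $\mathrm{R}$-matrices. We give a
short proof of their theorem. It rests on a uniqueness property, read off from
the tensor product rule: two maps built from dilatations and from taking first
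(or last) tensor factors agree as long as their values are extremal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak{g}$ be a symmetrizable Kac-Moody algebra and $\lambda$ a dominant
weight. The crystal $B(\lambda)$ is a colored oriented graph on which the Weyl
group acts, and the vertices in the orbit $O(\lambda)$ of its highest weight
vertex are called extremal. Kashiwara's dilatation sends a vertex $b$ to a
tensor of $m$ vertices of $B(\lambda)$. For suitable $m$, the first and last of
them are extremal. They are the left Key $K^{L}(b)$ and the right Key
$K^{R}(b)$ of $b$. The right Key determines which Demazure crystals contain $b$
\cite{Kash93,Lit}.

In finite type $A$, Lascoux and Sch\"{u}tzenberger \cite{LS} obtain the Keys of
a tableau by bringing each column in turn to the border with the Jeu de Taquin.
The main theorem of Jacon and Lecouvey \cite[Theorem 3.6 and Corollary 3.7]{JL}
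extends this rule to every $\mathfrak{g}$. To compute a Key of a vertex in the
principal component of a tensor product, one moves each factor to the relevant
end by $\mathrm{R}$-matrices, takes its Key there, and tensors the results.

\bigskip

The purpose of this note is to simplify the proof of this theorem. To our
knowledge, the original proof is the only one available in this generality. It
uses a second dilatation, acting separately on the two factors of a tensor
product, and compares it with the first by rearranging $2m$ factors with
$\mathrm{R}$-matrices. It then studies the orbit through reduced decompositions
and minimal coset representatives, and ends with an induction on the number of
factors.

We do not compare dilatations at all. The theorem amounts to saying that the Key
of an end factor is the end factor of the Key. Both are extremal, and a chain of
the crystal contains at most two extremal vertices. So at a first vertex where
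they differ, they would be the two ends of one chain, and the tensor product
rule forbids this. This argument replaces the second dilatation and the
rearrangement, and it treats any number of factors at once. The study of the
orbit reduces to a remark on weights. Besides the basic properties of crystals,
we quote only the theorem of Kashiwara which is needed to define the Keys.

Let us mention the earlier ideas on which we draw. The behavior of Keys along a
chain is classical, and underlies the work of Littelmann \cite{Lit} and
Kashiwara \cite{Kash93} on Demazure crystals. Hersh and Lenart \cite{HL} showed
that the right Key is determined by the colored graph, and computed it by a
recursion on the arrows entering a vertex. This is the work closest to our
method, and the case of right maps in Proposition \ref{Prop_unique} follows the
same idea. Our point is to apply it to all the composite maps of Definition
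\ref{Def_maps}, which need not preserve the highest weight. End factors were
studied in finite type by Matassa and Yuncken \cite{MY} under the name of right
ends, and Matassa \cite{Mat} related them to Keys in type $A$.

\bigskip

Section 2 fixes the notation and recalls the definition of the Keys. Section 3
contains the proof.

\section{Background on crystals and Keys}

\subsection{Highest weight crystals}

We refer to \cite{Kash02} for the standard facts in this section. Write $W$ for
the Weyl group of $\mathfrak{g}$, and $\alpha_{i},h_{i}$ $(i\in I)$ for its
simple roots and coroots. The set $I$ is finite and the $\alpha_{i}$ are
linearly independent.

The arrows $b\overset{i}{\rightarrow}\tilde{f}_{i}(b)$ of a given color $i$
split $B(\lambda)$ into finite $i$-chains. The distances from $b$ to the top and
to the bottom of its $i$-chain are $\varepsilon_{i}(b)$ and $\varphi_{i}(b)$,
and $\varphi_{i}(b)-\varepsilon_{i}(b)=\wt(b)(h_{i})$. The highest weight vertex
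$b_{\lambda}$ is the only one at which no arrow ends. Set
\[
\wt(b)=\lambda-\sum_{i\in I}n_{i}(b)\alpha_{i}.
\]
There is a path from $b_{\lambda}$ to $b$, and any such path has $n_{i}(b)$
arrows of color $i$. We call $\sum_{i}n_{i}(b)$ the \emph{depth} of $b$. There
are finitely many vertices of each depth.

Weight multiplicities are $W$-invariant, so $B(\lambda)$ has exactly one vertex
$b_{w\lambda}$ of weight $w\lambda$ for each $w\in W$. These are the
\emph{extremal} vertices, and they form the set $O(\lambda)$. \emph{An extremal
vertex is an end of every chain containing it.} Indeed, one of
$w\lambda\pm\alpha_{i}$ equals $w(\lambda+\beta)$ with $\beta$ a positive root,
and so is not a weight of $B(\lambda)$.

\subsection{Tensor products}

We use the convention of \cite{JL}, which is opposite to that of \cite{Kash02}.
Weights add in a tensor product, and
\begin{gather}
\tilde{f}_{i}(u\otimes v)=
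\begin{cases}
\tilde{f}_{i}(u)\otimes v & \text{if }\varphi_{i}(v)\leq\varepsilon_{i}(u),\\
u\otimes\tilde{f}_{i}(v) & \text{if }\varphi_{i}(v)>\varepsilon_{i}(u),
\end{cases}
\label{rule}\\
\begin{aligned}
\varphi_{i}(u\otimes v)&=\varphi_{i}(u)+\max\bigl(0,\varphi_{i}(v)-\varepsilon_{i}(u)\bigr),\\
\varepsilon_{i}(u\otimes v)&=\varepsilon_{i}(v)+\max\bigl(0,\varepsilon_{i}(u)-\varphi_{i}(v)\bigr).
\end{aligned}
\label{lengths}
\end{gather}
This product is associative. Let
$\mathcal{S}=(\lambda^{(1)},\ldots,\lambda^{(l)})$ be a sequence of dominant
weights with sum $\lambda$. The \emph{principal component}
$B_{\mathcal{S}}(\lambda)$ is the connected component of
$b_{\lambda^{(1)}}\otimes\cdots\otimes b_{\lambda^{(l)}}$ in
$B(\lambda^{(1)})\otimes\cdots\otimes B(\lambda^{(l)})$. It is isomorphic to
$B(\lambda)$ in a unique way, and we identify the two crystals. The resulting
isomorphism
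$\mathrm{R}:B_{(\lambda,\mu)}(\lambda+\mu)\rightarrow B_{(\mu,\lambda)}(\lambda+\mu)$
is the combinatorial $\mathrm{R}$-matrix.

The weight $\lambda$ occurs once in the whole tensor product, hence so does
$w\lambda$. Therefore in $B_{\mathcal{S}}(\lambda)$ we have
\begin{equation}
b_{w\lambda}=b_{w\lambda^{(1)}}\otimes\cdots\otimes b_{w\lambda^{(l)}}.
\label{extremal}
\end{equation}

\subsection{Dilatations and Keys}

\begin{theorem}[Kashiwara, see \cite{Kash96} and {\cite[Chapter 8]{Kash02}}]
\label{Th_Kash}
Let $\lambda$ be a dominant weight.
\begin{enumerate}
\item For each $m\geq1$ there is a unique map
$\psi_{m}:B(\lambda)\rightarrow B(m\lambda)$, the dilatation, which multiplies
$\wt$, $\varepsilon_{i}$ and $\varphi_{i}$ by $m$ and satisfies
$\psi_{m}(\tilde{f}_{i}(b))=\tilde{f}_{i}^{m}(\psi_{m}(b))$ whenever
$\tilde{f}_{i}(b)\neq0$.

\item Write $\psi_{m}(b)=b_{1}\otimes\cdots\otimes b_{m}$ in the principal
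component of $B(\lambda)^{\otimes m}$. For each $b$ there is an integer
$m(b)\geq1$ such that, for $m$ a multiple of $m(b)$, the vertices $b_{1}$ and
$b_{m}$ are extremal and independent of $m$.
\end{enumerate}
\end{theorem}

\begin{definition}
For $m$ a multiple of $m(b)$, set $K^{L}(b)=b_{1}$ and $K^{R}(b)=b_{m}$. These
are the left and right Keys of $b$.
\end{definition}

An isomorphism between two realizations of $B(\lambda)$, applied to each factor,
matches the principal components of their $m$-th tensor powers. So the Keys are
compatible with our identifications.

\section{Computation of the Keys factor by factor}

\subsection{Left maps and right maps}

For dominant weights $\nu$ and $\mu$, write each vertex of $B(\nu+\mu)$ as
$u\otimes v$ in $B(\nu)\otimes B(\mu)$, and set
\[
\pi^{L}(u\otimes v)=u,\qquad\pi^{R}(u\otimes v)=v.
\]

\begin{definition}
\label{Def_maps}
A \emph{left map} is a composite of dilatations and maps $\pi^{L}$. A
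\emph{right map} is a composite of dilatations and maps $\pi^{R}$.
\end{definition}

All these maps send highest weight vertices to highest weight vertices. By
associativity, taking the first factor in any $B_{\mathcal{S}}(\lambda)$ is a
map $\pi^{L}$, and taking the last factor is a map $\pi^{R}$. Hence on any
finite set of vertices, $K^{L}$ agrees with a left map and $K^{R}$ with a right
map: take for $m$ a common multiple of the integers $m(b)$.

\begin{lemma}
\label{Lem_chain}
Let $p:B(\lambda)\rightarrow B(\mu)$ be a left or right map. Let $a$ and $b$ be
vertices of one $i$-chain, with $b$ weakly below $a$.
\begin{enumerate}
\item The vertices $p(a)$ and $p(b)$ lie in one $i$-chain, with $p(b)$ weakly
below $p(a)$.

\item For a left map, $\varphi_{i}(b)=0$ implies $\varphi_{i}(p(b))=0$. The
converse holds if $p(a)\neq p(b)$.

\item For a right map, $\varepsilon_{i}(b)=0$ implies
$\varepsilon_{i}(p(b))=0$.

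\item For a right map, if $\mu(h_{i})>0$ and $n_{i}(p(b))=0$, then
$\lambda(h_{i})>0$ and $n_{i}(b)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
These properties are preserved by composition and are clear for dilatations, so
we may take $p=\pi^{L}$ or $p=\pi^{R}$. Then (1) follows from \eqref{rule},
while (3) and the first part of (2) follow from \eqref{lengths}.

If $\pi^{L}(a)\neq\pi^{L}(b)$, some arrow between $a$ and $b$ acts on the left
factor. Its source $u\otimes v$ satisfies
$\varphi_{i}(v)\leq\varepsilon_{i}(u)$. By \eqref{rule} this inequality persists
down the chain, so $\varphi_{i}(b)=\varphi_{i}(\pi^{L}(b))$ by \eqref{lengths}.
This completes (2).

In (4) we have $\lambda(h_{i})\geq\mu(h_{i})>0$. Suppose $n_{i}(b)>0$, and let
$u\otimes v$ be the source of the first $i$-arrow on a path from $b_{\lambda}$
to $b$. Then $n_{i}(u)=n_{i}(v)=0$. Thus $\varepsilon_{i}(u)=0$, and
$\varphi_{i}(v)\geq\wt(v)(h_{i})\geq\mu(h_{i})>0$ because
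$\alpha_{j}(h_{i})\leq0$ for $j\neq i$. So this arrow acts on the right factor,
and $n_{i}(\pi^{R}(b))>0$.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}
\label{Prop_unique}
Let $p,q:B(\lambda)\rightarrow B(\mu)$ be two left maps or two right maps. If
both take extremal values on all vertices of depth at most $N$, then they agree
on these vertices.
\end{proposition}

\begin{proof}
Otherwise, choose $b$ of minimal depth with $p(b)\neq q(b)$. Then
$b\neq b_{\lambda}$. For every arrow $a\overset{i}{\rightarrow}b$ we have
$p(a)=q(a)$, so $p(b)$ and $q(b)$ lie in one $i$-chain by Lemma
\ref{Lem_chain}(1). Being distinct and extremal, they are its two ends. Fix such
an arrow. By symmetry we may assume that $p(b)$ is the top and $q(b)$ the
bottom, so that
\[
\varepsilon_{i}(p(b))=0,\qquad\varphi_{i}(p(b))>0,\qquad\varphi_{i}(q(b))=0.
\]

\emph{Left maps.} The vertex $p(a)$ is weakly above the top $p(b)$, so
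$q(a)=p(a)=p(b)\neq q(b)$. Lemma \ref{Lem_chain}(2) applied to $q$ gives
$\varphi_{i}(b)=0$. Applied to $p$, it then gives $\varphi_{i}(p(b))=0$, a
contradiction.

\emph{Right maps.} The weights of $p(b)$ and $q(b)$ differ by a nonzero multiple
of $\alpha_{i}$, so these vertices share no chain of another color. By the first
paragraph, no arrow of color $j\neq i$ ends at $b$. Lemma \ref{Lem_chain}(3) now
gives $\varepsilon_{j}(p(b))=0$ for all $j\neq i$, and the same holds for $j=i$.
Hence $p(b)=b_{\mu}$ and $\mu(h_{i})=\varphi_{i}(p(b))>0$. Lemma
\ref{Lem_chain}(4) gives $n_{i}(b)=0$, although an $i$-arrow ends at $b$.
\end{proof}

\subsection{Reduction to the tensor factors}

Let $\mathcal{S}=(\lambda^{(1)},\ldots,\lambda^{(l)})$ be a sequence of dominant
weights with sum $\lambda$. Let $\mathcal{S}_{k}^{L}$ and $\mathcal{S}_{k}^{R}$
be the sequences obtained by moving $\lambda^{(k)}$ to the first and to the last
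position. For $b\in B_{\mathcal{S}}(\lambda)$, denote by $\pi_{k}^{L}(b)$ the
first factor of its image in $B_{\mathcal{S}_{k}^{L}}(\lambda)$, and by
$\pi_{k}^{R}(b)$ the last factor of its image in
$B_{\mathcal{S}_{k}^{R}}(\lambda)$. This defines a left map $\pi_{k}^{L}$ and a
right map $\pi_{k}^{R}$ from $B(\lambda)$ to $B(\lambda^{(k)})$.

\begin{theorem}[Jacon and Lecouvey]
\label{Th_main}
Every $b\in B_{\mathcal{S}}(\lambda)$ satisfies
\[
K^{L}(b)=\bigotimes_{k=1}^{l}K^{L}(\pi_{k}^{L}(b)),\qquad
K^{R}(b)=\bigotimes_{k=1}^{l}K^{R}(\pi_{k}^{R}(b)).
\]
\end{theorem}

\begin{proof}
Let $(K,\pi_{k})$ stand for either $(K^{L},\pi_{k}^{L})$ or
$(K^{R},\pi_{k}^{R})$. By \eqref{extremal} for the reordered sequence,
$\pi_{k}(b_{w\lambda})=b_{w\lambda^{(k)}}$. So both $\pi_{k}\circ K$ and
$K\circ\pi_{k}$ take extremal values. On the finite set of vertices of depth at
most $N$, they agree with two left maps or with two right maps. Proposition
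\ref{Prop_unique}, for all $N$, gives $\pi_{k}\circ K=K\circ\pi_{k}$. Since
$K(b)$ is extremal, \eqref{extremal} yields
\[
K(b)=\bigotimes_{k=1}^{l}\pi_{k}(K(b))=\bigotimes_{k=1}^{l}K(\pi_{k}(b)).
\qedhere
\]
\end{proof}

This is \cite[Corollary 3.7]{JL}. The case $l=2$ is \cite[Theorem 3.6]{JL},
which reads as follows.

\begin{corollary}
Let $b=u\otimes v$ belong to $B_{(\lambda,\mu)}(\lambda+\mu)$, and write
$\mathrm{R}(b)=\widetilde{v}\otimes\widetilde{u}$. Then
\[
K^{L}(b)=K^{L}(u)\otimes K^{L}(\widetilde{v}),\qquad
K^{R}(b)=K^{R}(\widetilde{u})\otimes K^{R}(v).
\]
\end{corollary}

\begin{example}
In type $A_{2}$, the two fundamental crystals are
$1\overset{1}{\rightarrow}2\overset{2}{\rightarrow}3$ and
$12\overset{2}{\rightarrow}13\overset{1}{\rightarrow}23$. Their vertices are
extremal, hence equal to their Keys. For
$b=\tilde{f}_{2}\tilde{f}_{1}(12\otimes1)=12\otimes3$ we have
$\mathrm{R}(b)=2\otimes13$. So $K^{L}(b)=12\otimes2$ and $K^{R}(b)=13\otimes3$,
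in agreement with $\psi_{2}(b)=(12\otimes2)\otimes(13\otimes3)$.
\end{example}

\begin{thebibliography}{9}

\bibitem{HL} P. Hersh and C. Lenart, \emph{From the weak Bruhat order to crystal
posets}, Math. Z. 286 (2017); arXiv:1510.05636.

\bibitem{JL} N. Jacon and C. Lecouvey, \emph{Keys and Demazure crystals for
Kac-Moody algebras}, J. Comb. Algebra 4 (2020); arXiv:1909.09520. Statement
numbers refer to the arXiv version.

\bibitem{Kash93} M. Kashiwara, \emph{The crystal base and Littelmann's refined
Demazure character formula}, Duke Math. J. 71 (1993), 839--858.

\bibitem{Kash96} M. Kashiwara, \emph{Similarity of crystal bases}, Contemp.
Math. 194 (1996), 177--186.

\bibitem{Kash02} M. Kashiwara, \emph{Bases cristallines des groupes quantiques},
Cours Sp\'{e}cialis\'{e}s 9, Soci\'{e}t\'{e} Math\'{e}matique de France, 2002.

\bibitem{LS} A. Lascoux and M.-P. Sch\"{u}tzenberger, \emph{Keys \& standard
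bases}, in: Invariant theory and tableaux, IMA Vol. Math. Appl. 19, Springer,
1990, 125--144.

\bibitem{Lit} P. Littelmann, \emph{A Littlewood-Richardson rule for
symmetrizable Kac-Moody algebras}, Invent. Math. 116 (1994), 329--346.

\bibitem{Mat} M. Matassa, \emph{Some results on the higher-rank graphs
associated to crystals of semisimple Lie algebras}, arXiv:2504.00684.

\bibitem{MY} M. Matassa and R. Yuncken, \emph{Crystal limits of compact
semisimple quantum groups as higher-rank graph algebras}, arXiv:2208.13201.

\end{thebibliography}

\end{document}
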